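# A single EMRI in a dark matter spike determines the neutron star equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical friction from a dark matter spike makes an extreme mass-ratio inspiral (EMRI) sensitive to the interior of a neutron star companion. This has been shown numerically for three equations of state and a two-parameter density profile. We prove that the friction encodes the entire equation of state. For a star without a light ring, the momentum-transfer cross-section on any interval of sufficiently high speeds fixes the interior metric and differs from that of a black hole. The equation of state must be analytic near the central pressure, but may have phase transitions elsewhere. We then carry the result over to the waveform. For power-law spikes and stars whose circular orbits are all bound, any final stretch of the noise-free adiabatic signal determines both masses, the spike density and slope, the nature of the companion, and its equation of state up to the central pressure. For a class of more compact stars, the complete inspiral does so.

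---

**Introduction.** LISA [1] will follow extreme mass-ratio inspirals (EMRIs) for enough cycles to detect weak forces from their surroundings. One such force is the dynamical friction exerted by a dark matter (DM) spike around the central black hole (BH) [2–4], for which a relativistic description is available [5, 6].

Karydas and Bertone [7] noticed that DM particles passing through a neutron star (NS) make this force depend on the equation of state (EOS). In their simulations, NS and BH companions become distinguishable at signal-to-noise ratio (SNR) $\gtrsim120$, and three tabulated EOSs separate as the SNR grows. They also fitted a two-parameter density profile. Later studies have treated DM capture by the star [8], spinning primaries [9], and the EOS of the dark medium itself [10].

These results leave open whether the friction determines the EOS. A spherical potential can be recovered from the deflection at each impact parameter [11], but friction measures only one integral over all impact parameters. In the kinetic theory of gases, quite different potentials can give essentially the same transport coefficients [12]. Existing inversions for the EOS use the masses and radii, or tidal deformabilities, of a sequence of stars [13], or approximately reconstruct a potential from an oscillation spectrum [14].

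Here we prove that (i) the velocity dependence of the friction on one star determines its whole interior, and (ii) this dependence can be recovered from the waveform, even when the masses and the spike parameters are unknown. The result is a counterpart, for the interior of the companion, of Ryan's theorem on the multipoles of the primary [15]. Like that theorem, it concerns exact data. We do not compute new SNR thresholds.

**Setup.** We use the adiabatic model of Refs. [6, 7], with $G=c=1$. A companion of constant mass $m=qM$ follows a quasi-circular orbit of radius $r_o$ and frequency $\Omega$ around a Schwarzschild BH of mass $M$. With $\eta=\sqrt{M/r_o}=(M\Omega)^{1/3}$, its specific angular momentum $j=M/(\eta\sqrt{1-3\eta^2})$ obeys

$$
\frac{dj}{dt}=-\frac{32}{5}q\,\eta^7\,\mathcal G(\eta)+\frac{r_o}{m}\sqrt{1-2\eta^2}\,F .\tag{1}
$$

The inspiral ends at $r_o=6M$. We assume only that the gravitational-wave flux factor $\mathcal G$ is real-analytic for $0<\eta<6^{-1/2}$ and tends to 1 as $\eta\to0$.

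In the companion frame, let $p=\gamma v$ be the specific momentum of a DM particle, and $\mu$ the cosine of its angle to the orbital motion. For a phase-space mass density $f$, the force is

$$
F=\int f\,v\,\sigma\,p\mu\;d^3p .\tag{2}
$$

We write the cross-section in the matched form of Ref. [6],

$$
\sigma=4\pi\int_0^{b_1}b\cos^2\chi\,db+2\pi b_{\rm gr}^2\ln\frac{b_{\max}^2+b_{\rm gr}^2}{b_1^2+b_{\rm gr}^2}.\tag{3}
$$

Here $\chi$ is the angle swept from infinity to closest approach, $b_{\rm gr}=m(1+v^2)/v^2$, and $b_{\max}=r_o(q/3)^{1/3}$. The matching point $b_1$ is a fixed multiple of the BH capture impact parameter $b_{\rm cr}(v)$, large enough that such orbits miss the star. For a BH, capture is included by setting $\cos^2\chi=1/2$ for $b<b_{\rm cr}$.

A star is a solution of the Tolman–Oppenheimer–Volkoff (TOV) equations with finite radius $R$, bounded and piecewise continuous energy density $\epsilon\ge0$, and metric

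$$
ds^2=-N^2dt^2+\frac{dr^2}{1-2m_r/r}+r^2d\Omega_2^2 .\tag{4}
$$

We call it *admissible* if it has no light ring, so that $rN'/N<1$ everywhere, and if $\epsilon(P)$ is analytic and non-decreasing near the central pressure $P_c$. The squared specific energy of the circular geodesic at radius $r$ is

$$
e(r)=\frac{N^2}{1-rN'/N}.\tag{5}
$$

We write $s=\gamma^2$, $s_c=N(0)^2$ and $s_*=\sup_r e(r)\ge1$.

**Dynamical friction determines the star.** Our first result does not depend on the spike or on the orbit.

**Theorem 1.** *Suppose two admissible stars of equal mass have the same cross-section on an open interval of $s$ above both values of $s_*$. Then they have the same metric, and hence the same EOS for $0<P\le P_c$. No admissible star has the cross-section of a BH of equal mass on such an interval.*

The proof occupies Appendices A–C. The interior enters Eq. (3) only through $\Sigma(s)=\int\cos2\chi\,d(p^2b^2)$, taken over the orbits that come within a fixed radius. It is recovered in three steps.

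- The function $\Sigma$ continues analytically to the plane cut along $[s_c,s_*]$. The end of the cut, $s_c$, is a branch point whose position gives the central redshift.

- Continuing $n$ times around $s_c$ gives values
$$
\Sigma_n(s)=\Sigma_{\rm reg}(s)-\int D(s,\theta)\,e^{-2\pi in\theta}\,d\theta .\tag{6}
$$
The variable $\theta$ is the analytic continuation of the apsidal precession of small orbits about the centre. It is monotonic in angular momentum, so Fourier inversion in $n$ undoes the integral over impact parameters.

- The function $D$ yields $\chi$ for individual orbits. This fixes the metric near the centre, and a moment problem fixes it everywhere else.

The second step requires small orbits to precess. We find that $\theta$ is $2a_0$ times the angular momentum at leading order, where

$$
a_0=\frac{\pi(\epsilon_c+P_c)}{20\,\omega}\left(15+\frac{d\epsilon}{dP}\Big|_c\right),\qquad \omega^2=\frac{4\pi}{3}(\epsilon_c+3P_c).\tag{7}
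$$

This is positive for every admissible star. That an orbital integral gains a period on circling a critical energy is the classical Picard–Lefschetz phenomenon [16]. We know of no earlier use of it to invert a transport cross-section.

**Inferring the equation of state.** A detector measures the chirp rate $\dot\Omega(\Omega)$, in which $\sigma$ is averaged over velocities and combined with unknown parameters. As a fiducial spike we take

$$
f=\rho\,(1-\mathcal E^2)^\alpha,\qquad \rho>0,\quad 0<\alpha<4,\quad 2\alpha\notin\mathbb Z,\tag{8}
$$

on bound geodesics of specific energy $\mathcal E$ outside the exact loss cone of the primary, and $f=0$ otherwise. Far from the BH the density falls as $r_o^{-\alpha-3/2}$. The family therefore includes the adiabatic slopes between $9/4$ and $5/2$ [2], such as $7/3$.

We say that an admissible star is of *type I* if $e(r)<1$ everywhere. Such a star has none of the plunging encounters described in Ref. [7]. For uniform density the condition is exactly $R>4m$, which is 8.3 km at $1.4\,M_\odot$ and 11.8 km at $2\,M_\odot$. For other profiles it is checked from Eq. (5).

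**Theorem 2.** *Consider two inspirals in spikes of the form (8), each with a BH or a type I star as companion. Suppose their chirp rates agree on a frequency interval, however short, that ends at the final frequency of both. Then $M$, $m$, $\rho$ and $\alpha$ agree. The companions are either both BHs, or both stars with the same metric and the same EOS up to the central pressure.*

The proof is in Appendix D. Thus no change of EOS within the star can be exactly compensated by the masses or the spike parameters. The degeneracy between slope and normalization noted in Ref. [7] is likewise only approximate.

For model selection, take a signal covered by Theorem 2 and a compact, continuously parametrized family of such templates, none of which has the true companion. The largest normalized overlap $\mathcal F$ is attained by some template. It cannot equal 1, since proportional waveforms have the same chirp rate. In the Laplace approximation used in Ref. [7], the Bayes factor obeys $\ln\mathcal B={\rm SNR}^2(1-\mathcal F^2)/2$. Every such family is therefore decisively rejected at a finite SNR.

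**Extension across parameter space.** More compact stars have unbound circular orbits. We call an admissible star *type II* if the following hold:

- $e>1$ on a single interval, $e<1$ outside its closure, and $s_*<13/6+2/\sqrt3\approx3.32$.
- The metric is analytic near the outer end $r_u$ of this interval, and $e'(r_u)\neq0$.
- The metric is analytic near the radius $r_t<r_u$ at which $r^2(N^{-2}-1)$ takes the same value as at $r_u$.

For a piecewise analytic EOS, the analyticity conditions fail only if $r_u$ or $r_t$ lies at a junction or at the surface. Uniform-density stars are of type II for $1/4<m/R<0.32$.

**Theorem 3.** *(a) Theorem 2 also covers type II companions if the chirp rates agree over the complete inspiral, $r_o>6M$.*

*(b) Let the masses be known, and let $f=\rho f_0$ for a known, possibly anisotropic $f_0$ supported on bound orbits. Suppose that, for some $\alpha$, the function $\eta^{-2\alpha}f_0$ of $\mathbf p/\eta$ converges boundedly almost everywhere as $\eta\to0$. Suppose the limit is a Newtonian distribution that is positive on bound orbits and non-increasing in both radial action and angular momentum. Then the chirp rate at large separations determines $\rho$ and identifies the companion uniquely among BHs and type I stars.*

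The monotonicity in (b) holds after adiabatic growth from an isotropic halo whose distribution decreases with energy. The actions are conserved, and the initial energy increases with each of them.

**Discussion.** Uniqueness does not imply that the inversion is stable. Our proofs use analytic continuation, which amplifies noise. For a type I star, $\Sigma$ is analytic in $p$ over the whole sampled range (Appendix C), so its Chebyshev coefficients decay geometrically. These coefficients provide a convergent template that assumes no density profile. Their decay also suggests that the number of measurable coefficients grows only logarithmically with SNR. Finding how many LISA can measure requires a numerical study, and we do not claim to lower the threshold of Ref. [7].

Theorems 2 and 3 are statements about the model (1)–(3). It omits spins, post-adiabatic terms, cosmological redshift, the mass growth of a BH companion, and the evolution of the spike, whose survival is under debate [17]. Equation (8) is also simpler than the numerically constructed distribution [3] used in Ref. [7]. For general spikes and for type II stars, we have proved uniqueness only from data extending to arbitrarily large separations.

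**Conclusions.** We have shown that the dynamical friction on a single star, known as a function of speed, determines its interior metric and its EOS up to the central pressure. In a power-law spike this information survives in the EMRI waveform, together with the masses and the spike parameters. The discrimination found in Ref. [7] for three models thus extends to an infinite-dimensional class of EOSs, including those with phase transitions.

## Appendix A: Geodesic motion at complex energy

Define

$$
A=\frac{r^2}{N^2},\qquad B=r^2,\qquad W_s=sA-B,\qquad dx=\frac{dr}{r\sqrt{1-2m_r/r}} .\tag{A1}
$$

For an admissible star, $A'>0$ for $r>0$, $e=B'/A'\ge N^2$, and $W_s'=A'(s-e)$. A particle with squared angular momentum $\lambda=p^2b^2$ turns at the outermost root $r_0$ of $W_s=\lambda$. Fix a radius $R_*>4m$ outside the objects being compared. Then

$$
\chi=\int_{r>r_0}\sqrt{\frac{\lambda}{W_s-\lambda}}\,dx,\qquad 
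\Sigma(s)\equiv\int_0^{W_s(R_*)}\cos2\chi\,d\lambda .\tag{A2}
$$

By Eq. (3), $p^2\sigma-\pi\Sigma$ depends on the companion only through $m$.

For $s>s_*$, the function $W_s$ is increasing and we may label orbits by $r_0$. With a subscript 0 denoting values there,

$$
\Sigma=\int_0^{R_*}\cos2\chi\;A_0'\,(s-e_0)\,dr_0,\qquad
\chi=\int_{r>r_0}\sqrt{\frac{s-N_0^2}{s-S}}\,\frac{dx}{\sqrt{A/A_0-1}},\tag{A3}
$$

where $S=(B-B_0)/(A-A_0)$. This is a weighted mean of $e$ over $[r_0,r]$, so $s_c\le N_0^2\le S\le s_*$. The first square root is therefore holomorphic off $[s_c,s_*]$, and locally bounded uniformly in $r$ and $r_0$.

Also, $d\ln A/dx=2(1-rN'/N)\sqrt{1-2m_r/r}$ has a positive lower bound $c_0$. The integral of the remaining factor is thus at most $\pi/c_0$. Hence $\Sigma$ is holomorphic on $\mathbb C\setminus[s_c,s_*]$, and $\Sigma/s$ is holomorphic at infinity.

**A logarithmic integral.** Let $k(y)$ be analytic on a disc of radius larger than $y_2$, and analytic in any parameters. For small $y_0>0$,

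$$
\int_{y_0}^{y_2}\frac{k(y)\,dy}{\sqrt{y^2-y_0^2}}=G(y_0^2)-a(y_0^2)\ln y_0,\qquad a(0)=k(0),\tag{A4}
$$

where $G$ and $a$ are analytic in $y_0^2$ and in the parameters.

To see this, put $y=(z+y_0^2/z)/2$. The integral becomes $\int_{y_0}^{z_2}k\,dz/z$, with $z_2=y_2+\sqrt{y_2^2-y_0^2}$. By the symmetry $z\to y_0^2/z$, the Laurent series of $k$ is $a+\sum_{n\ge1}a_n(z^n+y_0^{2n}z^{-n})$, with coefficients analytic in $y_0^2$. Integration gives

$$
a\ln(z_2/y_0)+\sum_{n\ge1}\frac{a_n}{n}\left(z_2^n-y_0^{2n}z_2^{-n}\right),
$$

as required. In the same way, $y=(z-\delta/z)/2$ shows that

$$
\int_{-y_2}^{y_2}\frac{k(y)\,dy}{\sqrt{y^2+\delta}}=\widetilde G(\delta)-a(-\delta)\ln\delta,\tag{A5}
$$

with $\widetilde G$ analytic.

## Appendix B: Reconstructing the interior

**Coordinates near the centre.** In the variable $z=r^2$, the TOV equations for $Y=(m_r/r^3,P)$ have the form $z\,dY/dz=H(z,Y)$. The function $H$ is analytic and vanishes at the central values. The Briot–Bouquet theorem [18] gives a holomorphic solution with these values whenever $\partial_YH$ has no positive integer eigenvalue there. The eigenvalues are $0$ and $-3/2$, so the metric is analytic in $r^2$ near the centre.

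Take $u=A$ as a local coordinate, write $dx=g(u)\,du/(2u)$, and set $\bar u=s_cu$. The TOV equations give $N'/N=\omega^2r(1+\zeta r^2+\dots)$, where

$$
\zeta=\frac{8\pi}{3}\epsilon_c-2\pi(\epsilon_c+P_c)\left(1+\frac15\frac{d\epsilon}{dP}\Big|_c\right).
$$

It follows that

$$
B=\bar u+\omega^2\bar u^2+\tfrac12\omega^2(3\omega^2+\zeta)\bar u^3+\dots,\qquad
g=1+\left(\omega^2+\tfrac{4\pi}{3}\epsilon_c\right)\bar u+\dots\tag{B1}
$$

For $s$ near $s_c$, the function $W_s=su-B(u)$ has a nondegenerate maximum at some $u_c(s)$ near zero. Define an analytic coordinate $y$, increasing with $u$, by $y^2=W_s(u_c)-W_s(u)$. Let $t(s)$ be its value at $u=0$. Since $W_s(0)=0$,

$$
W_s=t^2-y^2,\qquad t=\frac{s_c-s}{2s_c\omega}+\dots,\qquad
dx=\left[\frac{1}{2(y-t)}+k(t,y)\right]dy,\tag{B2}
$$

with $k$ analytic near $(0,0)$. At $t=0$, Eq. (B1) gives $y=\omega\bar u\,[1+(3\omega^2+\zeta)\bar u/4+\dots]$. Therefore

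$$
k(0,0)=\frac1{2\omega}\left[\omega^2+\frac{4\pi}3\epsilon_c-\frac{3\omega^2+\zeta}{4}\right]=a_0>0,\tag{B3}
$$

which is Eq. (7). As a check, this expression vanishes for $\epsilon+P=0$, in agreement with the closed geodesics of anti-de Sitter space.

**The branch point.** Take $t>0$ small, so that $s<s_c$. For a small turning point $y_0>t$, put $\ell^2=-\lambda=y_0^2-t^2$. Equation (A3) becomes

$$
\chi=\ell\int_{r>r_0}\frac{dx}{\sqrt{-W_s-\ell^2}} .\tag{B4}
$$

The pole term in Eq. (B2), integrated to $y=\infty$, contributes $\frac12\arccos(-t/y_0)$. The term with $k$, integrated to a fixed small $y_2$, is given by Eq. (A4). What remains comes from $y>y_2$ and equals $\ell$ times an analytic function of $(t,y_0^2)$. That part needs no smoothness of the outer star, because its denominator stays away from zero. Thus

$$
2\chi=\arccos(-t/y_0)+2\ell Q,\qquad Q=G(t,y_0^2)-a(t,y_0^2)\ln y_0,\tag{B5}
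$$

where $G$ and $a$ are real-analytic near the origin and $a(t,0)=k(t,0)$.

By Eq. (A3), turning points beyond a fixed small radius contribute a function holomorphic at $s_c$, since $N_0^2$ is bounded away from $s_c$ there. For the others we use $d\lambda=-2y_0\,dy_0$ and drop the subscript. They contribute

$$
\int_t^{y_1(t)}2\left[t\cos2\ell Q+\ell\sin2\ell Q\right]dy,\tag{B6}
$$

with $y_1(t)$ analytic and $y_1(0)>0$.

The integrand is even in $\ell$, so it is analytic in $(t,y^2)$ and entire in $\ln y$. As $y\to0$ it is $O(y^{-C|t|})$, which is integrable for small complex $t$. Its integral from $0$ to $y_1(t)$ is therefore holomorphic at $t=0$. We collect all holomorphic terms in $\Sigma_{\rm reg}$.

This leaves minus the integral from $0$ to $t$. The substitution $y=tz$ shows that it continues around $t=0$ any number of times, and that each turn adds $2\pi i$ to $\ln y$. Back at real $t>0$, put $\ell=ih$ with $h^2=t^2-y^2$. The integrand becomes $(t-h)e^{2hQ}+(t+h)e^{-2hQ}$. After $n$ turns,

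$$
\Sigma_n=\Sigma_{\rm reg}-\int_{-t}^{t}|h|\sqrt{\frac{t-h}{t+h}}\;e^{2hQ}\,e^{-2\pi in\theta(h)}\,dh,\qquad
\theta(h)=2h\,a(t,t^2-h^2).\tag{B7}
$$

Here $Q$ is evaluated at $y=\sqrt{t^2-h^2}$ with the real logarithm.

By Eq. (B3), for small $t$ the function $\theta(h)$ is odd, has positive derivative, and satisfies $|\theta|<1/2$. Equation (B7) is thus Eq. (6), with the integrable, nonzero density

$$
D(\theta)=|h|\sqrt{\frac{t-h}{t+h}}\;e^{2hQ}\,\frac{dh}{d\theta}.\tag{B8}
$$

The Riemann–Lebesgue lemma gives $\Sigma_{\rm reg}=\lim_{n\to\infty}\Sigma_n$. The numbers $\Sigma_{\rm reg}-\Sigma_n$, for $n\in\mathbb Z$, are the Fourier coefficients of $D$ on $[-\frac12,\frac12]$, so they determine $D$. They cannot all vanish, so $s_c$ is a branch point.

Now take two stars as in Theorem 1. By the identity theorem, their functions $\Sigma$ agree off the union of the cuts. If their values of $s_c$ differed, one function would be holomorphic at the branch point of the other. Hence they share $s_c$. They then share every $\Sigma_n$, and so $D$, for all $s$ slightly below $s_c$.

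**Recovering the metric.** Since $Q$ is even in $h$, Eq. (B8) gives, for $\theta>0$,

$$
\frac{h^2}{2}=\int_0^\theta\sqrt{D(\theta')D(-\theta')}\,d\theta',\qquad
e^{4hQ}=\frac{t+h}{t-h}\,\frac{D(\theta)}{D(-\theta)} .\tag{B9}
$$

The first formula determines $h(\theta)$, its largest value $t(s)$, and $a=\theta/(2h)$. The second determines $Q$, and so $G$. Both $a$ and $G$ are now known for $0<y<t$, and by analyticity for all small $y$. Equation (B5) gives $\chi$ for all small $\ell>0$.

The relations $t^2=su_c-B(u_c)$ and $B'(u_c)=s$ imply

$$
u_c=\frac{d(t^2)}{ds},\qquad B(u_c)=su_c-t^2 .\tag{B10}
$$

These fix the analytic function $B(u)$ on an interval, and hence near $u=0$. The coordinate $y(s,u)$ is then known. Evaluating Eq. (B2) at $y=0$, with $k(t,0)=a(t,0)$, gives $g(u_c)$ and hence $g$ near zero. The two stars therefore coincide inside some radius $r_1>0$.

For the rest, fix $s$ slightly below $s_c$. The function $V=B-sA$ increases strictly from $0$ to $\infty$. Subtracting the common core from Eq. (B4) shows that $\int_{r>r_1}(V-\ell^2)^{-1/2}dx$ agrees for the two stars at small $\ell$. Expanding in $\ell^2$, so do all the moments

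$$
\int_{r>r_1}V^{-n}\,V^{-1/2}dx,\qquad n=0,1,2,\dots\tag{B11}
$$

In the variable $1/V$, these are the moments of a finite measure on a compact interval. They determine that measure by the Weierstrass approximation theorem. Thus $V$ is the same function of $x-x(r_1)$ for both stars.

Two values of $s$ now give $A(x)$ and $B(x)$ separately. Finally,

$$
r=\sqrt B,\qquad N^2=\frac BA,\qquad 1-\frac{2m_r}{r}=\left(\frac{d\ln r}{dx}\right)^2 .
$$

Einstein's equations give $\epsilon(r)$ and $P(r)$, and hence the EOS. This proves the first assertion of Theorem 1. ∎

## Appendix C: Black holes and slow encounters

**No star mimics a black hole.** Set $m=1$ and $\xi=1/s$. For a BH, captured orbits contribute nothing to $\Sigma$. For every $\xi<1$, the function $A-\xi B$ has a single positive, nondegenerate minimum at some $r_u\in(2,4)$, where $r_u(r_u-3)/(r_u-2)^2=\xi$. For $0<\xi<1$,

$$
\frac{\Sigma_{\rm BH}}{s}=\int_{r_u}^{R_*}\cos2\chi\;d(A_0-\xi B_0).\tag{C1}
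$$

The right side is defined for all $\xi<1$, since $\chi$ depends only on $W_s/s$. Near $r_u$, write $A-\xi B$ as its minimum plus $y^2$ and apply Eq. (A4). The coefficient of $\ln y_0$ in $\chi$ is real for real $\xi$. For nearly real $\xi$, $\cos2\chi$ thus grows at most as a small power of $1/y_0$, and the integral converges locally uniformly. So Eq. (C1) is real-analytic for all $\xi<1$.

Suppose a star matched the BH on an interval above $s_*$. Continuation through $\xi=0$ would give $\Sigma=\Sigma_{\rm BH}$ for all $s<0$. The stellar function is analytic at $s=0$, because $s_c>0$. We show that $\Sigma_{\rm BH}$ is not.

For $s\le0$, put $\lambda=-\ell^2$ and $U=1/r$. Then $\Sigma_{\rm BH}=-\int2\ell\cos2\chi\,d\ell$, with

$$
\chi=\int_0^{1/r_0}\frac{dU}{\sqrt\Pi},\qquad \Pi=(1-2U)(\ell^{-2}-U^2)-s\ell^{-2}.\tag{C2}
$$

Near $(\ell,s)=(2,0)$ we can factor $\Pi=2(U-U_-)[(U-U_+)^2-\Delta]$. The coefficients are analytic, $U_\pm\approx\pm\frac12$, and

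$$
64\Delta=(\ell-2)^2+8s+O\big(|\ell-2|^3+|s||\ell-2|+s^2\big).
$$

Equation (A4) gives $2\chi=\phi-\nu\ln\Delta$, where $\phi$ and $\nu$ are real-analytic and $\nu_0=\nu(2,0)=1/\sqrt2$. The $\ell$ integral starts at $\Delta=0$.

Put $s=-\tau^2/8$ and $\ell=2+\tau z$, and subtract the integral at $s=0$. The difference of the integrands is bounded, and is $O(z^{-2})$ for $z\ge2$, uniformly in $\tau$. Dominated convergence gives

$$
\Sigma_{\rm BH}(s)-\Sigma_{\rm BH}(0)=-4\tau\,{\rm Re}\!\left[e^{i\phi(2,0)}(\tau/8)^{-2i\nu_0}I\right]+o(\tau),\tag{C3}
$$

where

$$
I=\int_0^\infty\!\left[(z^2-1)^{-i\nu_0}\,\mathbf 1_{z>1}-z^{-2i\nu_0}\right]dz=\frac{\Gamma(1-i\nu_0)\,\Gamma(i\nu_0-\frac12)}{2\sqrt\pi}\neq0 .
$$

The last equality is the beta integral, continued analytically in its exponent. The difference (C3) is not $O(s)$, so $\Sigma_{\rm BH}$ is not analytic at zero. This completes Theorem 1. ∎

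**Slow encounters.** We now restore $m$.

**Lemma.** *For a BH or a type I star, $p^2$ times the first term of Eq. (3) is real-analytic in $p$ on $[0,\infty)$, including the endpoint. For a type II star it is analytic near $p=0$.*

*Proof.* For $p>0$ the first claim follows from Appendix A and Eq. (C1). Near $p=0$ the range of $\lambda$ is bounded. Its upper limit is analytic, because $p^2b_{\rm cr}^2$ is a nondegenerate critical value of the Schwarzschild $W_s$.

Split $\chi$ at a large fixed radius $R_2$. The outer part is

$$
\sqrt\lambda\int_0^{1/R_2}\frac{dU}{\sqrt{p^2+Y}},\qquad Y=2mU-\lambda U^2+2m\lambda U^3 .
$$

For large $R_2$, the map $U\mapsto Y$ has an analytic inverse on this range. With $z^2=p^2+Y$, the outer part becomes $2\sqrt\lambda\int_p^{z_2}U'(z^2-p^2)\,dz$, which is analytic in $p$.

For type I, $S\le\max_{r\le R_2}e<1$ in the inner part. Equation (A3) then shows that this part is analytic at $s=1$, uniformly in $r_0$.

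For type II, the turning points fill $(0,r_t)\cup(r_u,\infty)$, with $r_t$ and $r_u$ depending analytically on $s$. For a BH they fill $(r_u,\infty)$. Away from $r_t$ and $r_u$, we still have $S<1$ uniformly. Near them, the orbit approaches the minimum of $W_s$ at $r_u$ from one side or passes over it. In the second case it then turns at a simple root near $r_t$, where the metric is analytic.

Equations (A4) and (A5) therefore give $\chi=G-a\ln\delta$, where $\delta$ is the distance of $\lambda$ from $W_s(r_u)$. Both coefficients are real-analytic in $(p,\delta)$. The integral over $\delta$ converges uniformly for small complex $p$, as in Eq. (C1). ∎

## Appendix D: From the waveform to the cross-section

Put $\hat\sigma=v^4\sigma/m^2$ and $p=\eta w$. Equation (2) becomes

$$
F=m^2\int_0^\infty dp\;\gamma^3\hat\sigma\int d\Omega_2\,\mu f .\tag{D1}
$$

We have $b_{\max}^2/b_{\rm gr}^2=\kappa w^4/[\gamma^4(1+v^2)^2]$, with $\kappa=3^{-2/3}q^{-4/3}$. By the Lemma, $\hat\sigma$ is analytic in $(\eta,w)$, and it equals $2\pi\ln(1+\kappa w^4)$ at $\eta=0$. For type II this holds for small $\eta$ and bounded $w$.

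**Analyticity of the torque.** For the spike (8), we claim that Eq. (1) takes the form

$$
\frac{dj}{dt}=-\frac{32}5q\,\eta^7\mathcal G+\rho\,mM\,\eta^{2\alpha-1}\,\mathcal T(\eta),\tag{D2}
$$

with $\mathcal T$ analytic on $[0,6^{-1/2})$, or near $\eta=0$ for type II. We integrate over all bound momenta and then subtract the loss cone.

A particle has energy $\mathcal E=\mathcal E_o(\gamma+v_op\mu)$, where $\mathcal E_o=(1-2\eta^2)/\sqrt{1-3\eta^2}$ and $v_o=\eta/\sqrt{1-2\eta^2}$. The ratio $(1-\mathcal E^2)/\eta^2$ is analytic and equals $1-w^2-2w\mu$ at $\eta=0$. Since $\mathcal E$ is convex in $p$, the ratio has one simple positive root $w_+(\eta,\mu)$.

Setting $w=zw_+$ gives a fixed compact domain of integration. The integrand is $(1-z)^\alpha$ times an analytic function, so the integral over bound momenta is analytic.

For the loss cone, use the static-frame momentum $(\bar p_r,\bar p_\perp)$, with angular momentum $L=r_o\bar p_\perp$. Let $\mathcal E_b(L)$ be the height of the centrifugal barrier, located at $r_b\in(3M,6M)$. The boundary of the cone is

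$$
\mathcal E_b^2(L)-(1-2\eta^2)\left(1+\bar p_r^2+L^2/r_o^2\right)=0 .\tag{D3}
$$

The left side is negative at $L^2=12M^2$ and positive at large $L$. Its derivative in $L^2$ is $(1-2M/r_b)/r_b^2-(1-2M/r_o)/r_o^2>0$. Capture therefore means $L<L_c(\eta,\bar p_r^2)$, where $L_c$ is analytic, increases with $\bar p_r^2$, and equals $4M$ at the origin.

Parametrize the bound part of the cone by an azimuth and by

$$
\bar p_\perp=z_1\eta^2L_c/M,\qquad \bar p_r=z_2\,\eta\,w_r(\eta,z_1),\qquad 0\le z_1\le1,\quad |z_2|\le1 .
$$

Here $\eta w_r$ is the simple positive root of $\mathcal E=1$ at fixed $z_1$, with $w_r=\sqrt2$ at $\eta=0$. The measure $d^3p/\gamma$ is boost invariant. The region excludes $w=0$, because the companion's own orbit is stable. The integrand is therefore $\eta^2(1-z_2^2)^\alpha$ times an analytic function, which proves the claim.

At $\eta=0$ the loss cone drops out, and

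$$
\mathcal T(0)=2\pi\int_0^\infty\ln(1+\kappa w^4)\,K(w)\,dw,\qquad
K(w)=2\pi\int_{-1}^1\mu\,(1-w^2-2w\mu)_+^\alpha\,d\mu .\tag{D4}
$$

Pairing $\mu$ with $-\mu$ shows that $K<0$ for $0<w<1+\sqrt2$, and $K=0$ beyond. Hence $\mathcal T(0)<0$.

**Proof of Theorem 2.** The final frequency fixes $M$. The chirp rate then gives $dj/dt$ on an interval of $\eta$. By analyticity, Eq. (D2) agrees for the two systems on all of $(0,6^{-1/2})$.

Since $\alpha<4$, friction dominates as $\eta\to0$, so the two values of $\alpha$ agree. If the companion masses differed, subtracting the two equations would make $\eta^{8-2\alpha}\mathcal G$ analytic at zero. This is impossible, because $\mathcal G\to1$ and $2\alpha$ is not an integer. So $m$ agrees. The leading coefficient then fixes $\rho$, since $\mathcal T(0)$ does not depend on the interior.

We are left with

$$
\int_0^\infty dp\;Z(p)\int d\Omega_2\,\mu f=0,\qquad
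Z=\frac{\pi p^2}{m^2\gamma}\left(\Sigma^{(1)}-\Sigma^{(2)}\right),\tag{D5}
$$

for all $\eta$. The function $Z$ is independent of $\eta$ and analytic at $p=0$. Suppose its first nonzero Taylor term is $c_np^n$. The left side is then asymptotic to $c_n\rho\,\eta^{n+1+2\alpha}\int w^nK\,dw$, which is nonzero. Thus $Z$ vanishes near zero, and by the Lemma for all $p$. Theorem 1 finishes the proof. ∎

**Proof of Theorem 3(a).** The chirp rates now agree near $\eta=0$ by assumption. The argument above gives equal $M$, $\alpha$, $m$ and $\rho$, Eq. (D5) for all $\eta$, and $Z=0$ near $p=0$.

The largest momentum at a given separation belongs to a marginally bound particle met head-on:

$$
p_+(\eta)=\sinh\!\left[{\rm artanh}\,v_o+{\rm artanh}(\sqrt2\,\eta)\right].
$$

It starts at zero and has positive derivative. At $r_o=6M$ it satisfies $1+p_+^2=13/6+2/\sqrt3$.

Let $p_0>0$ be the largest value such that $Z=0$ almost everywhere on $(0,p_0)$, and suppose it lies below this final momentum. For $p$ just below $p_+$, the bound directions form a small cap around $\mu=-1$, outside the loss cone. Integrating over the cap reduces Eq. (D5), for $p_+$ slightly above $p_0$, to

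$$
\int_{p_0}^{p_+}(p_+-p)^{\alpha+1}H(p_+,p)\,Z(p)\,dp=0,\tag{D6}
$$

with $H$ analytic and nonzero on the diagonal.

A fractional integration in $p_+$ raises the exponent to the next integer $n$ and preserves these properties of $H$. Differentiating $n+1$ times then gives a homogeneous Volterra equation of the second kind with a bounded kernel. As $Z$ is locally bounded, Grönwall's inequality forces $Z=0$ slightly beyond $p_0$, a contradiction.

The cross-sections thus agree almost everywhere up to $s=13/6+2/\sqrt3$. This range contains an interval above both values of $s_*$, where they are continuous. Theorem 1 applies. ∎

**Proof of Theorem 3(b).** Let $f_\infty$ be the limiting distribution and set $K=\int d\Omega_2\,\mu f_\infty$. In units $M=r_o=1$, compare a relative velocity $\mathbf w$ having forward component $w_3>0$ with its mirror image, $w_3\to-w_3$. If the first orbit is bound, so is the second. With $w_2$ the component normal to the orbital plane, their Keplerian actions obey

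$$
L_\pm=\sqrt{(1\pm w_3)^2+w_2^2},\qquad (I_r+L)_\pm=(1-w^2\mp2w_3)^{-1/2}.
$$

The triangle inequality gives $0\le L_+-L_-\le2w_3$. Convexity of $z^{-3/2}$ gives $(I_r+L)_+-(I_r+L)_-\ge2w_3$. Both actions are thus at least as large for the forward particle, so $K\le0$. The inequality is strict on a set of positive measure, where only the backward particle is bound.

By dominated convergence, Eq. (D4) holds with this $K$ as the limit $\eta\to0$, which fixes $\rho$. The Taylor argument after Eq. (D5) then gives $Z=0$, and Theorem 1 applies. ∎

## References

[1] M. Colpi et al., arXiv:2402.07571.

[2] P. Gondolo and J. Silk, Phys. Rev. Lett. **83**, 1719 (1999).

[3] L. Sadeghian, F. Ferrer and C. M. Will, Phys. Rev. D **88**, 063522 (2013).

[4] B. J. Kavanagh, D. A. Nichols, G. Bertone and D. Gaggero, Phys. Rev. D **102**, 083006 (2020).

[5] D. Traykova et al., Phys. Rev. D **108**, L121502 (2023).

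[6] R. Vicente, T. K. Karydas and G. Bertone, arXiv:2505.09715.

[7] T. K. Karydas and G. Bertone, arXiv:2512.10855.

[8] B. A. Wade, J. Heeck and D. A. Nichols, arXiv:2608.26274.

[9] W. Xiong, P.-C. Li and B. Chen, arXiv:2611.11380; N. Speeney, S. Mitra, E. Berti, A. Maselli and S. Chakraborty, arXiv:2611.31061.

[10] B. Betancourt Kamenetskaia, Q. Ding and H.-Y. Zhu, arXiv:2609.12806.

[11] O. B. Firsov, Zh. Eksp. Teor. Fiz. **24**, 279 (1953); J. B. Keller, I. Kay and J. Shmoys, Phys. Rev. **102**, 557 (1956).

[12] H. B. Milloy, R. O. Watts, R. E. Robson and M. T. Elford, Aust. J. Phys. **27**, 787 (1974).

[13] L. Lindblom, Astrophys. J. **398**, 569 (1992); L. Lindblom and N. M. Indik, arXiv:1207.3744 and arXiv:1310.0803.

[14] S. H. Völkel and K. D. Kokkotas, arXiv:1901.11262.

[15] F. D. Ryan, Phys. Rev. D **52**, 5707 (1995).

[16] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. II (Birkhäuser, 1988).

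[17] T. K. Karydas, F. Scarcella, B. J. Kavanagh and G. Bertone, arXiv:2606.13761; C. Sharpe, Y. B. Ginat, T. F. M. Spieksma, A. Heger and B. Kocsis, arXiv:2609.37234.

[18] E. Hille, *Ordinary Differential Equations in the Complex Domain* (Wiley, 1976).
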